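\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\dmin}{\delta_{\min}}
\numberwithin{equation}{section}
\title{A Collinearity Criterion and the Bruen--Thas Problem\\ on Partial Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=p^f$ be a prime power. We prove that any $q^2+1-\delta$ pairwise
disjoint lines of $\PG(3,q)$ can be completed to a spread if
$\delta\le\max\{q/2-1,\ q-q/p-2\sqrt q+3\}$. For square $q$, completion
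was previously known only for $\delta$ of order $\sqrt q$. Completion
can fail for $\delta=q$, so the range is optimal within a factor of
about two for every $q>2$. It is asymptotically optimal as
$p\to\infty$, which proves an asymptotic form of the 1976 conjecture of
Bruen and Thas in large characteristic. The same range applies to
partial spreads of subspaces of any dimension. It also gives an exact
criterion for a Griesmer code of minimum distance
$q^{k-1}-\delta q^{r-1}$ to be a Solomon--Stiffler code, and over prime
fields the criterion is always met. The proof combines divisibility
with vanishing power sums to obtain linear relations among cones
through a blocking set. Interpolating these cones along an auxiliary
curve forces the blocking set to contain a line.

\medskip
\textbf{MSC:} 51E23; 51E21; 94B27.

\textbf{Keywords:} partial spreads; Griesmer codes; divisible sets;
blocking sets; R\'edei polynomials.
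\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Fix a prime $p$ and put
\[
 q=p^f,\qquad \theta_j=\frac{q^j-1}{q-1},\qquad V=\F_q^k.
\]
Dimensions of subspaces are vector-space dimensions. We identify a
subspace with its set of projective points, so a line has dimension
two and $q+1$ points.

An $[n,k,d]_q$ code is a \emph{Griesmer code} if it attains the bound
\[
 n\ge g_q(k,d):=\sum_{i=0}^{k-1}\lceil d/q^i\rceil .
\]
For $a\ge1$, $r<k$ and $0\le\delta<q$, this sum takes the value
\begin{equation}\label{eq:griesmer}
 g_q(k,aq^{k-1}-\delta q^{r-1})=a\theta_k-\delta\theta_r .
\end{equation}
Hence the points outside $\delta$ pairwise disjoint $r$-dimensional
subspaces are the columns of a Griesmer code, called a
\emph{Solomon--Stiffler code} \cite{SS}. Ward's conjecture, recently
proved by G.~Zhang \cite[Theorem 1.1]{Zhang} and by Deng and W.~Zhang
\cite{DZ}, states that
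\begin{equation}\label{eq:ward}
 \text{all weights of a Griesmer code are divisible by }
 p^{\max\{0,\,\nu_p(d)-f+1\}},
\end{equation}
where $\nu_p$ is the $p$-adic valuation. The structural question behind
such congruences is whether the points omitted by the code must split
into subspaces.

A classical case of this question concerns partial spreads. Let $r\ge2$
divide $k$. A \emph{partial $r$-spread} is a family $\mathcal S$ of
pairwise disjoint $r$-dimensional subspaces of $V$. Its
\emph{deficiency} is
\[
 \delta=\theta_k/\theta_r-|\mathcal S|,
\]
and the $\delta\theta_r$ uncovered points are its \emph{holes}. It is a
\emph{spread} if $\delta=0$, and \emph{maximal} if no further subspace
can be added.

For $q>2$, let $\dmin(q)$ be the least positive deficiency of a maximal
partial line spread of $\PG(3,q)$. Bruen \cite{Bruen} showed that
$\dmin(q)\le q$. Bruen and Thas \cite{BT} conjectured that a maximal
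partial spread other than a spread has at most $q^2-q+2$ lines, that is,
$\dmin(q)\ge q-1$. Heden \cite{Heden} refuted the exact statement with
an example of deficiency $5$ for $q=7$. This left open whether
$\dmin(q)$ is close to $q$, and even whether it grows linearly in $q$.
We prove linear growth, and we prove $\dmin(q)\sim q$ as $p\to\infty$.

\subsection{Related work}

The strongest earlier bounds known to us come from blocking sets.
Table~\ref{tab:bounds} compares them with ours.

\begin{enumerate}
\item \emph{The blocking-set bound.}
Mesner \cite{Mesner} proved $\dmin(q)\ge\sqrt q+1$. A plane containing
no line of a maximal partial spread has $q+\delta$ holes. They meet all
its lines and contain none, so they form a nontrivial blocking set.
Blokhuis's theorem \cite{Blokhuis} therefore gives
$\dmin(p)\ge(p+3)/2$. On the other hand, every proper subfield $\F_s$
yields a nontrivial blocking set of size $q+q/s+1$. Bounds on the size
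of blocking sets thus cannot give more than $\dmin(q)\ge q/s+1$. This
limitation also applies to size bounds obtained from the linearity
conjecture, the subject of Sziklai's papers
\cite{Sziklai08,Sziklai26}.

\item \emph{The structure of the holes.}
Govaerts and Storme \cite{GS} extended the blocking-set bound to
minihypers and partial spreads in all dimensions. For square $q$, a
Baer subgeometry $\PG(3,\sqrt q)$ has the size and plane intersection
numbers of a set of holes with $\delta=\sqrt q+1$, yet contains no
line. Blokhuis and Metsch \cite{BM} studied this case. Metsch and
Storme \cite{MS} described the possible holes in a larger range by
means of subgeometries, but unions of several Baer subgeometries were
not excluded.

\item \emph{Divisibility and polynomial methods.}
Divisibility in the range $\delta\le q-q/p$ appears in the work of Hill
and Ward \cite{HW} and of Landjev and Vandendriessche \cite{LV}. We
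derive the version we need from \eqref{eq:ward}. The decomposition of
the R\'edei polynomial in Lemma~\ref{lem:tangent} is a standard tool
for blocking sets \cite{Blokhuis,Szonyi,Sziklai08}. Our power-sum
condition is a relation of Cayley--Bacharach type \cite{EGH}.
Lemma~\ref{lem:curve} differentiates a polynomial of low degree, a
device familiar from the joints problem \cite{GK}.
\end{enumerate}

\begin{table}[tbp]
\centering
\caption{Lower bounds for $\dmin(q)$. In every case $\dmin(q)\le q$.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Field & Earlier bound & Corollary~\ref{cor:main}\\
\midrule
$q=p$ & $(q+3)/2$ & $q-2\sqrt q+2$\\
$q=p^2$ & order $\sqrt q$ & $q-3\sqrt q+3$\\
$q=p^3$ & order $q^{2/3}$ & $q-q^{2/3}-2\sqrt q+3$\\
$q=4^h$ & order $\sqrt q$ & $q/2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution and main results}

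For a positive integer $\delta$, let $\rho(\delta)$ be the largest power
of $p$ not exceeding $\delta$. Thus $\rho(\delta)=1$ when $\delta<p$.
Call $\delta$ \emph{admissible} if $\delta<q$ and
\begin{equation}\label{eq:admissible}
 D:=q-\delta-\rho(\delta)+2
 \quad\text{satisfies}\quad
 D\ge1,\qquad \binom{D+2}{2}>q+\delta .
\end{equation}

\begin{theorem}[Completion of partial spreads]\label{thm:spread}
Let $r\ge2$ divide $k$. A partial $r$-spread of $\F_q^k$ with admissible
deficiency $\delta$ is contained in a unique spread. This applies
whenever
\begin{equation}\label{eq:range}
 1\le\delta\le\max\Bigl\{\frac q2-1,\ q-\frac qp-2\sqrt q+3\Bigr\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
For every prime power $q>2$,
\[
 \max\Bigl\{\frac{q-1}{2},\ q-\frac qp-2\sqrt q+3\Bigr\}
 \le\dmin(q)\le q .
\]
In particular, as $p\to\infty$ with $f$ arbitrary, the largest maximal
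partial spread of $\PG(3,q)$ other than a spread has $q^2-(1+o(1))q$
lines.
\end{corollary}

Condition \eqref{eq:admissible} gives the exact value of $\dmin(q)$ for
$q=3,5,7$; see Remark~\ref{rem:sharp}. For fixed $p$ and growing $f$, we
do not close the gap between the constants $1-1/p$ and $1$. No
optimality is claimed for $r>2$.

Theorem~\ref{thm:spread} follows from a statement about point sets. An
\emph{$(r,\delta)$-set} is a set $H$ of $\delta\theta_r$ points of
$\PG(V)$ such that the number of its points outside each hyperplane is
divisible by $q^{r-1}$. We call it \emph{balanced} if
\begin{equation}\label{eq:balanced}
 \sum_{b\in H}\phi(b)=0
 \quad\text{for every form $\phi$ on $V$ of degree $i(q-1)$,
 $1\le i<r$.}
\end{equation}
The summands do not depend on the vectors chosen to represent the
points.

\begin{theorem}[Decomposition of divisible sets]\label{thm:structure}
Let $r\ge2$ and let $\delta$ be admissible. An $(r,\delta)$-set is a
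disjoint union of $\delta$ subspaces of dimension $r$ if and only if it
is balanced. If $q$ is prime, every $(r,\delta)$-set is such a union.
\end{theorem}

Baer subgeometries show that balance cannot be omitted in general.
Together with \eqref{eq:ward}, the theorem answers the structural
question above for the following Griesmer codes.

\begin{theorem}[Griesmer codes]\label{thm:codes}
Let $2\le r<k$, let $\delta$ be admissible, and put
$d=q^{k-1}-\delta q^{r-1}$. An $[n,k,d]_q$ Griesmer code $C$ is a
Solomon--Stiffler code if and only if
\begin{equation}\label{eq:schur}
 \sum_{j=1}^n c^{(1)}_j\cdots c^{(m)}_j=0
 \qquad\bigl(c^{(1)},\ldots,c^{(m)}\in C,\ m=i(q-1),\ 1\le i<r\bigr).
\end{equation}
If $q$ is prime, every such code is a Solomon--Stiffler code, and one
exists exactly when $\delta=1$ or $k\ge2r$.
\end{theorem}

The main new ingredient is the following criterion in the affine plane.
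From now on, $K$ denotes an algebraic closure of $\F_q$.

\begin{theorem}[Collinearity criterion]\label{thm:collinear}
Let $B\subset K^2$ be finite, and let $\delta,D$ be positive integers
with $\delta<|B|<\binom{D+2}{2}$. For $b\in B$, let $s_b$ be binary
forms of degree $\delta$ over $K$, not all zero. Suppose that
\begin{enumerate}
\item[(a)] $s_b(c-b)=0$ for all $b,c\in B$;
\item[(b)] $\sum_{b\in B}\psi(b)\,s_b(Y-b)=0$ in $K[Y_1,Y_2]$ for every
polynomial $\psi$ of degree at most $D+\rho(\delta)-2$.
\end{enumerate}
Then some line contains at least $|B|-\delta+1$ points of $B$.
\end{theorem}

By (a), each nonzero $s_b(Y-b)$ defines a cone of at most $\delta$ lines
which has vertex $b$ and covers $B$. We use (b) to move the vertex along
a curve without losing either property. A general point of that curve
then sees $B$ in at most $\delta$ directions, which forces the curve to
be a line. In the application, $B$ is a projection of a hyperplane
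section of $H$ with $q+\delta$ points, so the line contains $q+1$ of
them.

\subsection{Organization}

Section~\ref{sec:collinear} proves the collinearity criterion.
Section~\ref{sec:redei} attaches forms to the points of a blocking set,
and Section~\ref{sec:excess} derives linear relations among them.
Section~\ref{sec:lines} proves Theorem~\ref{thm:structure} for lines.
Section~\ref{sec:transfer} treats larger subspaces and deduces the
results on spreads and codes.

\section{The collinearity criterion}\label{sec:collinear}

\subsection{Hasse derivatives and an auxiliary curve}

For a polynomial $s$ in two variables, its Hasse derivatives
$s^{(\alpha)}$ are defined by
\[
 s(Y+Z)=\sum_{\alpha}s^{(\alpha)}(Y)Z^\alpha,
 \qquad Z^\alpha=Z_1^{\alpha_1}Z_2^{\alpha_2},\quad
 |\alpha|=\alpha_1+\alpha_2 .
\]
The first lemma explains the appearance of $\rho(\delta)$.

\begin{lemma}\label{lem:hasse}
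Let $N\in K[v_1,v_2,z]$ have degree at most $\delta$. If the coefficient
of $\tau^j$ in $N(v,z+\tau)$ is zero for $1\le j\le\rho(\delta)$, then
$N$ does not involve $z$.
\end{lemma}

\begin{proof}
Write $N=\sum_iN_i(v)z^i$. The coefficient of $\tau^j$ is
$\sum_i\binom ijN_i(v)z^{i-j}$, so $\binom ijN_i=0$ for all $i$ and all
$j$ in the given range. For $1\le i\le\delta$, take
$j=p^{\nu_p(i)}\le\rho(\delta)$. By Lucas's theorem $\binom ij$ is prime
to $p$. Hence $N_i=0$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $B_0\subset K^2$ satisfy $0<|B_0|<\binom{D+2}{2}$. Some polynomial
of degree at most $D$ vanishes on $B_0$ and has nonzero gradient at a
point of $B_0$.
\end{lemma}

\begin{proof}
Let $F\ne0$ have least degree among the polynomials vanishing on $B_0$.
Counting coefficients gives $1\le\deg F\le D$. If both partial
derivatives vanished on $B_0$, they would be zero polynomials by
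minimality. Then $F=G^p$ for some $G$, because $K$ is perfect. But $G$
vanishes on $B_0$ and has smaller degree, a contradiction.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:collinear}]
Put $B_0=\{b\in B:s_b\ne0\}$. Choose $F$ by Lemma~\ref{lem:curve}, with
nonzero gradient at $a\in B_0$. Linear changes of coordinates preserve
the hypotheses. We may therefore assume that the points of $B$ have
distinct first coordinates and that $\partial_2F(a)\ne0$.

Let $\Gamma$ be the irreducible component of the curve $F=0$ through
$a$. It is not a vertical line, since $\partial_2F(a)\ne0$. Hence all
but finitely many $\xi\in\Gamma$ satisfy $\xi_1\ne b_1$ for every
$b\in B$. We consider only such $\xi$.

\emph{Step 1: An interpolating polynomial.}
Define
\[
 P(x,\xi)=\frac{F(x_1,\xi_2)-F(\xi_1,\xi_2)}{x_1-\xi_1},\qquad
 Q(x,\xi)=\frac{F(x_1,x_2)-F(x_1,\xi_2)}{x_2-\xi_2}.
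\]
These are polynomials, of degree at most $D-1$ in $x$. Since $F(\xi)=0$,
\[
 F(x)=(x_1-\xi_1)P(x,\xi)+(x_2-\xi_2)Q(x,\xi).
\]
For $b\in B_0$, put $u_b=Q(b,\xi)/(b_1-\xi_1)$. From $F(b)=0$ we obtain
\begin{equation}\label{eq:kernel}
 u_b(b_1-\xi_1)=Q(b,\xi),\qquad u_b(b_2-\xi_2)=-P(b,\xi).
\end{equation}
Set
\[
 M_\xi(Y)=\sum_{b\in B_0}u_b\,s_b(Y-b).
\]
By (a), $M_\xi$ vanishes on $B$.

The coefficients of $(a_1-\xi_1)M_\xi$ are rational functions of $\xi$.
They are defined at $\xi=a$, because $b_1\ne a_1$ for $b\ne a$. At that
point the expression becomes
\[
 Q(a,a)\,s_a(Y-a)=\partial_2F(a)\,s_a(Y-a)\ne0 .
\]
As $\Gamma$ is irreducible, $M_\xi\ne0$ for all but finitely many
$\xi\in\Gamma$.

\emph{Step 2: The polynomial is a cone with vertex $\xi$.}
Consider the ternary form of degree $\delta$
\[
 N(v,z)=\sum_{b\in B_0}u_b\,s_b\bigl(v+z(\xi-b)\bigr),
\]
which satisfies $N(v,1)=M_\xi(\xi+v)$. Expanding in $\tau$ gives
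\begin{equation}\label{eq:expand}
 N(v,z+\tau)=\sum_\alpha\tau^{|\alpha|}
 \sum_{b\in B_0}u_b(\xi-b)^\alpha\,
 s_b^{(\alpha)}\bigl(v+z(\xi-b)\bigr).
\end{equation}
Fix $\alpha$ with $1\le|\alpha|\le\rho(\delta)$. Apply
\eqref{eq:kernel} to one factor of $(\xi-b)^\alpha$. This shows that
$u_b(\xi-b)^\alpha=\psi(b)$ for all $b\in B_0$, where $\psi$ is a
polynomial with
\[
 \deg\psi\le(D-1)+(|\alpha|-1)\le D+\rho(\delta)-2 .
\]
Homogenizing (b) gives $\sum_{b\in B_0}\psi(b)s_b(Y-zb)=0$. Take the
Hasse derivative of index $\alpha$ in $Y$, and then substitute
$Y=v+z\xi$. The result says that the inner sum in \eqref{eq:expand} is
zero. By Lemma~\ref{lem:hasse}, $N$ does not involve $z$. Therefore
$M_\xi(\xi+v)$ is a binary form of degree $\delta$ in $v$.

\emph{Step 3: Counting directions.}
By Steps 1 and 2, for all but finitely many $\xi\in\Gamma$ the set $B$
is covered by $\delta$ lines through $\xi$. Call a line a secant if it
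contains at least two points of $B$. If $\Gamma$ were not a secant, we
could choose such a $\xi$ outside $B$ and on no secant. This would give
$|B|\le\delta$, contrary to hypothesis.

So $\Gamma$ is a secant. Choose such a $\xi$ outside $B$ and on no other
secant. Exactly $|B\setminus\Gamma|+1$ lines join $\xi$ to points of
$B$. This number is at most $\delta$, whence
$|B\cap\Gamma|\ge|B|-\delta+1$.
\end{proof}

\section{Power sums and tangent forms}\label{sec:redei}

We repeatedly use a standard fact, proved for example in
\cite[Lemma 2.1]{Zhang}. Call a polynomial over $\F_q$ \emph{reduced} if
its degree in each variable is less than $q$. A reduced polynomial whose
values on $\F_q$-points are all zero is the zero polynomial.

\subsection{Power sums over subspaces}

\begin{lemma}\label{lem:subspace}
Let $U\le V$, and let $\phi$ be a form of degree $i(q-1)$ with
$1\le i<\dim U$. Then the sum of $\phi$ over the projective points of
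$U$ is zero.
\end{lemma}

\begin{proof}
In coordinates on $U$, every monomial of $\phi$ has an exponent smaller
than $q-1$. Its sum over all vectors of $U$ is therefore zero. The sum
of $\phi$ over these vectors equals $q-1$ times its sum over the
projective points, and $q-1\ne0$ in $\F_q$.
\end{proof}

\subsection{The tangent forms of a blocking set}

Let $W$ be a finite-dimensional $\F_q$-space and let $1\le\delta<q$.
Suppose that $B$ is a set of $q+\delta$ points of $\PG(W)$ meeting every
hyperplane. Fix a representative vector for each point, denoted by the
same letter. Write
\[
 W_K^*=W^*\otimes K,\qquad b^\perp=\{X\in W_K^*:X(b)=0\}.
\]

\begin{lemma}\label{lem:tangent}
For $b\in B$ there are forms $t_b$ of degree $\delta$ on $b^\perp$,
defined over $\F_q$ and not all zero, such that
\begin{enumerate}
\item[(i)] $t_b(X)=\prod_{c\in B\setminus\{b\}}X(c)$ for
$X\in b^\perp\cap W^*$;
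\item[(ii)] $t_b(X)=0$ for $X\in b^\perp\cap c^\perp$ and
$c\in B\setminus\{b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose dual coordinates on $W$ and $W^*$. The R\'edei polynomial
$R(X)=\prod_{b\in B}X(b)$ has degree $q+\delta$ and vanishes on $W^*$.
Its reduced remainder modulo the polynomials $X_i-X_i^q$ is thus zero,
so
\[
 R=\sum_i(X_i-X_i^q)G_i,\qquad \deg G_i\le\delta .
\]
Let $T_i$ be the part of $G_i$ of degree $\delta$. Comparing terms of
degree one gives $G_i(0)=0$. Hence every monomial of $X_i^qG_i$ has
degree at least $q+1>\delta+1$. Comparing terms of degrees $\delta+1$
and $q+\delta$ now gives $\sum_iX_iT_i=0$ and $R=-\sum_iX_i^qT_i$.
Consequently,
\begin{equation}\label{eq:redei}
 R=\sum_i(X_i-X_i^q)T_i .
\end{equation}

View $T=(T_i)$ as a polynomial map from $W^*_K$ to $W\otimes K$.
Differentiating \eqref{eq:redei} shows that $T(X)=\nabla R(X)$ for
$X\in W^*$. By the product rule,
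\[
 T(X)=\Bigl(\prod_{c\in B\setminus\{b\}}X(c)\Bigr)\,b
 \qquad(X\in b^\perp\cap W^*).
\]
In coordinates on $b^\perp$, the components of $T$ modulo $b$ are
reduced and vanish at all $\F_q$-points. They are therefore zero. Thus
$T=t_b\,b$ on all of $b^\perp$, for a form $t_b$ satisfying (i).

On $b^\perp\cap c^\perp$, the vector $T(X)$ is a multiple of both $b$
and $c$, which proves (ii). Finally, if every $t_b$ were zero, each
$T_i$ would be divisible by $q+\delta$ pairwise nonproportional linear
forms. This would give $T=0$ and then $R=0$, which is impossible.
\end{proof}

We call the $t_b$ the \emph{tangent forms} of $B$. On a pencil of
hyperplanes, they can all be read from one polynomial.

\begin{lemma}\label{lem:pencil}
Let $X,X'\in W^*$ be independent, and suppose that
$U=\ker X\cap\ker X'$ contains no point of $B$. For each hyperplane $L$
of $W$ containing $U$, choose a defining form $\ell_L$. Then there is
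$\gamma\in\F_q^*$ such that, for every $b\in B$,
\[
 t_b\bigl(X'(b)X-X(b)X'\bigr)
 =\gamma\prod_{L\supset U}\ell_L(b)^{|B\cap L|-1}.
\]
\end{lemma}

\begin{proof}
Put $(x_b,y_b)=(X(b),X'(b))\ne(0,0)$. Each of the $q+1$ hyperplanes $L$
meets $B$, so there is a factorization
\[
 \prod_{c\in B}(yx_c-xy_c)=(x^qy-xy^q)\,E(x,y).
\]
Here $E(X,X')=\gamma\prod_L\ell_L^{|B\cap L|-1}$ for some
$\gamma\in\F_q^*$. Take gradients at $(x_b,y_b)$. Both sides become
multiples of the nonzero vector $(-y_b,x_b)$, and comparison gives
\[
 \prod_{c\in B\setminus\{b\}}(y_bx_c-x_by_c)=E(x_b,y_b).
\]
By Lemma~\ref{lem:tangent}(i), the left side is $t_b(y_bX-x_bX')$.
\end{proof}

\section{Divisible sets, excess, and linear relations}\label{sec:excess}

\subsection{Averages of the excess}

Let $H$ be an $(r,\delta)$-set, with $r\ge2$ and $1\le\delta<q$. Define
the \emph{excess} $e(X)$ of $X\in V^*$ by
\[
 |H\cap\ker X|=\delta\theta_{r-1}+q^{r-1}e(X).
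\]
Divisibility makes $e(X)$ an integer. It is nonnegative because
$\delta\theta_{r-1}<q^{r-1}$. Note that $e(0)=\delta$. For a hyperplane
$\pi=\ker X$ we also write $e(\pi)$.

\begin{lemma}\label{lem:average}
If $X$ is uniform among the linear forms vanishing on a subspace $U$,
then
\begin{equation}\label{eq:average}
 \E\,e(X)=\frac{\delta+(q-1)|H\cap U|}{q^r}.
\end{equation}
If $U$ has codimension two, then
\begin{equation}\label{eq:codim2}
 |H\cap U|=\delta\theta_{r-2}+q^{r-2}\sum_{\pi\supset U}e(\pi).
\end{equation}
If $r=2$, and $U$ has codimension three and misses $H$, then
\begin{equation}\label{eq:codim3}
 \sum_{\pi\supset U}e(\pi)=\delta .
\end{equation}
\end{lemma}

\begin{proof}
A point outside $U$ lies in $\ker X$ with probability $1/q$. Thus
$\E|H\cap\ker X|=(|H|+(q-1)|H\cap U|)/q$, and \eqref{eq:average} follows
from $\theta_r=q\theta_{r-1}+1$. If $U$ has codimension $j$, then
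\[
 q^j\,\E\,e(X)=\delta+(q-1)\sum_{\pi\supset U}e(\pi).
\]
Taking $j=2$ and $j=3$ gives the other two formulas.
\end{proof}

\begin{lemma}\label{lem:one}
If $r=2$ and $2\le\delta<q$, some hyperplane has excess exactly one.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $V^*$. The events $X(b)=0$, for $b\in H$, are
pairwise independent. Hence $e(X)$ has variance
$|H|(q-1)/q^4=\delta(q^2-1)/q^4$. Its mean is $\delta/q^2$, so
\[
 \E\,e(X)^2=\frac{\delta(q^2+\delta-1)}{q^4}
 <\frac{2\delta}{q^2}=2\,\E\,e(X).
\]
Some $X$ therefore satisfies $e(X)^2<2e(X)$, that is, $e(X)=1$. It is
nonzero because $e(0)\ge2$.
\end{proof}

\subsection{Relations among the tangent forms}

Let $r=2$ and let $W$ be a hyperplane of excess one. Then $B=H\cap W$
has $q+\delta$ points. By \eqref{eq:codim2}, it meets every hyperplane
of $W$, so it has tangent forms $t_b$. The next lemma converts the power
sums over $H$ into relations involving only $B$.

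\begin{lemma}\label{lem:relation}
Suppose that $H$ is balanced. For every form $\Psi$ of degree $q-\delta$
on $W\otimes K$ and all $X,X'\in W_K^*$,
\begin{equation}\label{eq:relation}
 \sum_{b\in B}\Psi(b)\,t_b\bigl(X'(b)X-X(b)X'\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By linearity, assume that $\Psi$ is defined over $\F_q$. The left side
has degree $\delta<q$ in each of $X$ and $X'$, so it is a reduced
polynomial. It thus suffices to treat $X,X'\in W^*$.

Put $U=\ker X\cap\ker X'\le W$. If $X,X'$ are dependent, every argument
of $t_b$ in \eqref{eq:relation} is zero. If $U$ contains a point
$c\in B$, the argument for $b=c$ is zero, and the other terms vanish by
Lemma~\ref{lem:tangent}(ii). We may therefore assume that $U$ has
codimension three in $V$ and misses $H$.

Choose defining forms $\ell_\pi$ for the hyperplanes of $V$, and set
\[
 \Phi=\prod_{\pi\supset U,\ \pi\ne W}\ell_\pi^{\,e(\pi)} .
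\]
By \eqref{eq:codim3}, this form has degree $\delta-1$. If
$c\in H\setminus B$, then \eqref{eq:codim2} places $U+\langle c\rangle$
in a hyperplane of positive excess, necessarily different from $W$.
Hence $\Phi$ vanishes on $H\setminus B$.

Now let $L$ be a hyperplane of $W$ containing $U$. By
\eqref{eq:codim2}, the hyperplanes $\pi\ne W$ through $L$ have total
excess $|B\cap L|-1$. So $\Phi|_W$ is a nonzero constant times
$\prod_L\ell_L^{|B\cap L|-1}$. Extend $\Psi$ to a form on $V$. By
Lemma~\ref{lem:pencil}, the left side of \eqref{eq:relation} is a
constant multiple of
\[
 \sum_{b\in B}\Psi(b)\Phi(b)=\sum_{b\in H}\Psi(b)\Phi(b).
\]
The form $\Psi\Phi$ has degree $q-1$, so this sum is zero by
\eqref{eq:balanced}.
\end{proof}

\section{Decomposition into lines}\label{sec:lines}

We first record the numerical facts about admissibility.

\begin{lemma}\label{lem:numerics}
Every integer in the range \eqref{eq:range} is admissible. If $\delta$
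is admissible, then $\delta\le q-q/p$, and all smaller positive integers
are admissible.
\end{lemma}

\begin{proof}
Let $\delta\le q/2-1$. The integer $q/\rho(\delta)$ exceeds two, so
$\rho(\delta)\le q/3$ and $D\ge q/6+3$. Hence
\[
 \binom{D+2}{2}-(q+\delta)
 \ge\frac12\Bigl(\frac q6+5\Bigr)\Bigl(\frac q6+4\Bigr)-\frac{3q}2+1
 =\frac{(q-27)^2+63}{72}>0 .
\]
Next let $\delta\le q-q/p-2\sqrt q+3$. Then $\delta<q$, so
$\rho(\delta)\le q/p$ and $D\ge2\sqrt q-1$. This gives
$\binom{D+2}{2}\ge2q+\sqrt q>q+\delta$.

Suppose that $\delta$ is admissible. If $\delta<q/p$, then
$\delta\le q-q/p$. Otherwise $\rho(\delta)=q/p$, and
$\binom{D+2}2>3$ forces $D\ge2$, which is the same inequality. Finally,
decreasing $\delta$ increases $D$ and decreases $q+\delta$.
\end{proof}

By Lemma~\ref{lem:subspace}, a disjoint union of $r$-dimensional
subspaces is balanced. To prove the rest of
Theorem~\ref{thm:structure} for a given $r$, it suffices to show:
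\begin{quote}
$(*_r)$\quad If $\delta$ is admissible, $H$ is an $(r,\delta)$-set, and
either $H$ is balanced or $q$ is prime, then $H$ contains an
$r$-dimensional subspace.
\end{quote}
Indeed, such a subspace has $0$ or $q^{r-1}$ points outside each
hyperplane. Removing it leaves an $(r,\delta-1)$-set, which is balanced
if $H$ is. Lemma~\ref{lem:numerics} allows us to repeat the step.

\begin{theorem}\label{thm:lines}
Assertion $(*_2)$ holds.
\end{theorem}

\begin{proof}
Suppose first that $q=p$. Divisibility gives
$\sum_{b\in H}X(b)^{p-1}=0$ for every $X\in V^*$. This polynomial in $X$
is reduced, so its coefficients vanish. All multinomial coefficients of
order $p-1$ are prime to $p$. Hence every monomial of degree $p-1$ sums
to zero on $H$. We may thus assume in all cases that $H$ is balanced.

If $\delta=1$, every hyperplane through two points of $H$ contains all
$q+1$ of them, so $H$ is a line. Let $\delta\ge2$. Choose a hyperplane
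$W$ of excess one by Lemma~\ref{lem:one}, and put $B=H\cap W$. Fix
$a\in B$ with $t_a\ne0$.

Choose $Z_0,Z_1,Z_2\in W_K^*$ such that
\begin{itemize}
\item $Z_0(b)\ne0$ for every $b\in B$;
\item $Z_0(b)Z_1(c)\ne Z_0(c)Z_1(b)$ for distinct $b,c\in B$;
\item $\det(Z_i(b_j))\ne0$ for every noncollinear triple
$b_0,b_1,b_2\in B$;
\item $t_a\bigl(Z_0(a)Z_1-Z_1(a)Z_0\bigr)\ne0$.
\end{itemize}
Each of these finitely many conditions is the nonvanishing of a nonzero
polynomial in $(Z_0,Z_1,Z_2)$. They can be met simultaneously because
$K$ is infinite. The map
\[
 b\longmapsto\bar b=\bigl(Z_1(b)/Z_0(b),\ Z_2(b)/Z_0(b)\bigr)\in K^2
\]
is injective on $B$ and keeps noncollinear triples noncollinear. Define
\[
 \mu_b(v)=v_1(Z_2-\bar b_2Z_0)-v_2(Z_1-\bar b_1Z_0)\in b^\perp,
 \qquad
 s_b(v)=Z_0(b)^q\,t_b(\mu_b(v)).
\]
The $s_b$ are binary forms of degree $\delta$, and the last condition
gives $s_a(0,1)\ne0$.

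We check the hypotheses of Theorem~\ref{thm:collinear} for the points
$\bar b$, with $D$ as in \eqref{eq:admissible}. The linear form
$\mu_b(\bar c-\bar b)$ vanishes at $c$. Thus $s_b(\bar c-\bar b)=0$ for
$c\ne b$, by Lemma~\ref{lem:tangent}(ii). Since also $s_b(0)=0$,
condition (a) holds.

For (b), let $\psi$ have degree at most $D+\rho(\delta)-2=q-\delta$.
Apply Lemma~\ref{lem:relation} with
\[
 X=Z_1-Y_1Z_0,\qquad X'=Z_2-Y_2Z_0,\qquad
 \Psi=Z_0^{\,q-\delta}\,\psi(Z_1/Z_0,Z_2/Z_0),
\]
where $Y\in K^2$ is arbitrary. Direct substitution gives
\[
 X'(b)X-X(b)X'=Z_0(b)\,\mu_b(Y-\bar b).
\]
Hence \eqref{eq:relation} becomes
$\sum_b\psi(\bar b)s_b(Y-\bar b)=0$, as required.

Finally, $\delta<|B|=q+\delta<\binom{D+2}{2}$ by admissibility.
Theorem~\ref{thm:collinear} supplies $q+1$ collinear points $\bar b$.
The corresponding points of $B$ are collinear too, and so form a full
line of $\PG(V)$.
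\end{proof}

\section{Transfer to larger subspaces, spreads, and codes}\label{sec:transfer}

\subsection{Induction on the dimension of the subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Theorem~\ref{thm:lines} settles $r=2$. Let $r\ge3$, assume the theorem
for $r-1$, and let $H$ be as in $(*_r)$.

Consider a hyperplane $\pi=\ker X$ of excess zero. The set $H\cap\pi$
has $\delta\theta_{r-1}$ points, and \eqref{eq:codim2} shows that it is
an $(r-1,\delta)$-set in $\pi$. If $H$ is balanced, then so is
$H\cap\pi$, because
\[
 \sum_{b\in H\cap\pi}\phi(b)
 =\sum_{b\in H}\phi(b)-\sum_{b\in H}\phi(b)X(b)^{q-1}=0
\]
for forms $\phi$ of degree $i(q-1)$ with $1\le i<r-1$. By induction,
$H\cap\pi$ is a disjoint union of $\delta$ subspaces of dimension $r-1$.
A line contained in $H\cap\pi$ has more than $\delta$ points, so it
meets one of these subspaces twice and lies in it. Consequently:
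\begin{quote}
$(\dagger)$\quad For each $b\in H\cap\pi$, the lines through $b$
contained in $H\cap\pi$ fill exactly one subspace of dimension $r-1$.
\end{quote}

Suppose that $H$ contains no $r$-dimensional subspace. For every $U$
with $\dim U\le r$ we then have $|H\cap U|\le\theta_r-1$. The average
\eqref{eq:average} is at most $(\delta+q^r-q)/q^r<1$. Since $e(0)>0$,
the subspace $U$ lies in a hyperplane of excess zero.

Fix $b\in H$. By the preceding paragraph and $(\dagger)$, there is an
$(r-1)$-dimensional subspace $A\subseteq H$ through $b$. Choose $X$
uniformly among the linear forms vanishing at $b$. By
\eqref{eq:average}, it has positive excess with probability at most
$(\delta+q-1)/q^r\le1/4$. It vanishes on $A$ with probability
$q^{2-r}\le1/2$. Hence some hyperplane of excess zero contains $b$ but
not $A$. Applying $(\dagger)$ to it, we find a line $L\subseteq H$
through $b$ which is not contained in $A$.

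The subspace $A+L$ has dimension $r$, so it also lies in a hyperplane of
excess zero. This contradicts $(\dagger)$ and proves $(*_r)$.
\end{proof}

\subsection{Completion of partial spreads}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $H$ be the set of holes. Outside a hyperplane, the whole space has
$q^{k-1}$ points, and each member of the partial spread has $0$ or
$q^{r-1}$. Thus $H$ is an $(r,\delta)$-set. Applying
Lemma~\ref{lem:subspace} to $V$ and to each member shows that $H$ is
balanced. By Theorem~\ref{thm:structure}, it splits into $\delta$
subspaces of dimension $r$, and these complete the spread.

Since $\delta<q$, each line contained in $H$ lies in one of these
subspaces. They are therefore the only $r$-dimensional subspaces in $H$,
which proves uniqueness. The range \eqref{eq:range} is covered by
Lemma~\ref{lem:numerics}.
\end{proof}

The case $(k,r)=(4,2)$ gives the lower bound in
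Corollary~\ref{cor:main}. The upper bound is Bruen's, and we recall his
construction.

\begin{remark}\label{rem:sharp}
For $q>2$, the space $\PG(3,q)$ has a nonregular spread. Hence there is
a line outside this spread such that the $q+1$ spread lines meeting it
do not form a regulus. Their common transversals are pairwise disjoint.
There are only one or two of them, since three would force a regulus.
Replace the $q+1$ lines by their transversals. A line of holes would be
a further transversal, so the result is maximal, with deficiency $q$ or
$q-1$. The same replacement can be made inside a Desarguesian line
spread of $\F_q^k$, for any even $k\ge4$.

For $q=3,5,7$, the largest admissible integers are $2,3,4$. Maximal
partial spreads with deficiencies $3,4,5$, respectively, are given in
\cite{Bruen,Heden}. So Theorem~\ref{thm:spread} is best possible for
line spreads over these three fields.
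\end{remark}

\subsection{The criterion for Griesmer codes}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
A Griesmer code has no zero column, and each projective point occurs
among its columns at most $\lceil d/q^{k-1}\rceil$ times
\cite[Section 4.2]{Zhang}. Here this number is one. Let $H$ be the set
of points which are not columns of $C$. By \eqref{eq:griesmer},
$|H|=\delta\theta_r$. For a point set $S$ and $X\ne0$, let $w_S(X)$ be
the number of points of $S$ outside $\ker X$. The minimum distance of
$C$ gives $w_H(X)\le\delta q^{r-1}$.

We first show that $H$ is an $(r,\delta)$-set. Put $\delta'=q-q/p$,
which is at least $\delta$ by Lemma~\ref{lem:numerics}. Fix an
$r$-dimensional subspace $A$. Form a code $C'$ by giving the points the
nonnegative column multiplicities
\[
 q-\mathbf 1_H-(\delta'-\delta)\mathbf 1_A .
\]
Its length is $q\theta_k-\delta'\theta_r$, and the word defined by
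$X\ne0$ has weight
\[
 q^k-w_H(X)-(\delta'-\delta)w_A(X)\ \ge\ d':=q^k-\delta'q^{r-1}.
\]
By \eqref{eq:griesmer}, the length is $g_q(k,d')$. The Griesmer sum is
strictly increasing in the distance, so $C'$ is a Griesmer code of
distance exactly $d'$. Since $\nu_p(d')=fr-1$, statement
\eqref{eq:ward} makes its weights divisible by $q^{r-1}$. As
$w_A(X)\in\{0,q^{r-1}\}$, we obtain $q^{r-1}\mid w_H(X)$.

Products of linear forms span the forms of each degree. Thus
\eqref{eq:schur} says that all forms of degree $i(q-1)$, for
$1\le i<r$, sum to zero over the columns of $C$. By
Lemma~\ref{lem:subspace} applied to $V$, this holds exactly when $H$ is
balanced. Theorem~\ref{thm:structure} now gives both the criterion and
the classification over prime fields.

Finally, two disjoint $r$-dimensional subspaces require $k\ge2r$.
Conversely, if $k\ge2r$, a spread of a $2r$-dimensional subspace
supplies $q^r+1>\delta$ of them. This proves the existence assertion.
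\end{proof}

\end{document}
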